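\documentclass[11pt, oneside]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{\textbf{Theorem}}[section]
\newtheorem{lem}[thm]{\textbf{Lemma}}
\newtheorem{pro}[thm]{\textbf{Proposition}}
\newtheorem*{kt}{\textbf{Kneser's Theorem}}
\newtheorem*{tk}{\textbf{The $3k-4$ Theorem}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\ol}{\overline}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Any Number of Steps Beyond Kemperman's Structure Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $A$ and $B$ be finite, nonempty subsets of an abelian group $G$, with sumset $A+B=\{a+b\mid a\in A,\,b\in B\}$, and write
$$|A+B|=|A|+|B|+r.$$
We call $r$ the \emph{excess} of the pair. Let $\mathcal P$ be the family of \emph{periodic} subsets of $G$, that is, unions (possibly empty) of cosets of a nontrivial subgroup. The \emph{depth} of a finite set $X$ is
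$$\dep(X)=\min_{P\in\mathcal P}|X\triangle P|.$$
Thus $\dep(X)\leq |X|$, with equality when $G$ is torsion-free.

A basic task of inverse additive theory is to determine what a small excess forces. The pairs with $r<0$, called critical, are described by Kneser's Theorem and Kemperman's Structure Theorem (KST) \cite{Kem}. Grynkiewicz \cite{Step} described the pairs with $r=0$: outside an explicit list of exceptions, they become critical after at most one element is added to each set. He asked whether, for general $r$, adding at most $r+1$ elements to each set suffices, provided that at least $r+3$ elements must be added to each of $G\setminus A$, $G\setminus B$ and $A+B$ to make it periodic, with equality in at most one case.

For $G=\Z$ the answer is yes, by the $3k-4$ Theorem. For $G=\Z/p\Z$ the question is a form of the $3k-4$ conjecture. There the conclusion is known when $r\leq cp-1.2$ for a small absolute constant $c$ \cite[Theorem 21.8]{Book}, and also when $|A|,|B|\geq 19(r+3)$ and $p-|A+B|\geq 9(r+3)$ \cite{High}; see \cite{HSZ,SZ} for earlier work. An example of Candela, Serra and Spiegel with $p=4r+11$ shows that the threshold in the question needs a slight correction (see \cite{CSS} and \cite[Example 6]{High}).

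Much less is known for $r\geq1$ in other groups. Lev \cite{Lev} described the subsets of cyclic groups with $|A+A|<\frac94|A|$. For connected compact groups, Tao \cite{Tao} proved a stability theorem for the analogous inequality of measures, and versions with sharp exponents were given by Christ and Iliopoulou \cite{CI} and by Jing and Tran \cite{JT}. The closest result to ours is due to Griesmer \cite{Gri}. For a finite abelian group, it says that if $|A|,|B|>\varepsilon|G|$ and $r\leq\delta(\varepsilon)|G|$, then changing fewer than $\varepsilon|G|$ elements produces a pair of excess at most zero. His proof uses ultraproducts and gives no value for $\delta(\varepsilon)$.

In this paper we treat every $r$ in every abelian group. Theorem \ref{main} shows, with no further hypothesis, that \emph{a pair of excess $r\geq 0$ is within $5000r$ changes of a pair of excess at most zero}, and thus of a pair described in \cite{Kem} or \cite{Step}. This is optimal up to the constant. Theorem \ref{sharp} shows that if $A$, $B$ and $A+B$ have depth at least $150(r+1)$, then $(A,B)$ lies in a critical pair of an explicit form with at most $r+1$ elements added to each set, which is best possible. If $G$ has no nonzero element of order at most $M(r+1)$, where $M$ is an absolute constant, then the same holds at the exact threshold $r+3$. We also show that with the one-sided distances used in \cite{Step}, no threshold depending only on $r$ suffices.

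Our constants are not optimal, and we claim nothing new for $G=\Z/p\Z$. We have not been able to decide whether depth $r+4$ suffices in every group. That would prove the $3k-4$ conjecture modulo $p$ apart from its boundary cases.

Several of our tools are borrowed. Trios, and the filling of cosets by submodularity, come from the proof of KST by Boothby, DeVos and Montejano \cite{BDM}. Atoms are due to Hamidoune \cite{Ham}. The plan of placing an atom in a progression and transferring this structure back is that of \cite{HSZ,SZ,Book,High}. Rectification by characters goes back to Freiman, and we combine it with iterated sumsets as Green and Ruzsa do \cite{GR}. The proofs use neither KST nor the main theorem of \cite{Step}.

\section{Preliminaries}

We write $\ol X=G\setminus X$, and $mX$ for the $m$-fold sumset of $X$. Let $H$ be a finite subgroup. A set is \emph{$H$-periodic} if it is a union of $H$-cosets. A coset is \emph{partial} for $X$ if it meets both $X$ and $\ol X$, and $h_H(X)=|(X+H)\setminus X|$ counts the $H$-holes of $X$. If $H\neq0$, then $h_H(X)\geq\dep(X)$. The \emph{stabilizer} of $X$ is $\{g\mid X+g=X\}$. A \emph{quasi-periodic decomposition} with quasi-period $H$ is a partition $X=X_1\cup X_0$ with $X_1$ a union of $H$-cosets and $X_0$ inside one $H$-coset. A progression $P\supseteq X$ \emph{contains $X$ with $|P\setminus X|$ holes}.

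We use the following two classical results. The second is a special case of \cite[Theorem 1.1]{High}; see \cite[Chapter 7]{Book} for its proof and history.

\begin{kt}
If $X,Y\subseteq G$ are finite and nonempty, and $K$ is the stabilizer of $X+Y$, then $|X+Y|\geq|X+K|+|Y+K|-|K|$.
\end{kt}

\begin{tk}
Let $X,Y\subseteq\Z$ be finite and nonempty with $|X+Y|\leq|X|+|Y|+r$. Suppose $|X|,|Y|\geq r+3$, with at most one equality. Then $X$ and $Y$ lie in arithmetic progressions of a common difference, each with at most $r+1$ holes, and $X+Y$ contains a progression of that difference with $|X|+|Y|-1$ terms.
\end{tk}

Suppose $\{0,\ell-1\}\subseteq I\subseteq[0,\ell-1]\subseteq\Z$ and $\ell\leq2|I|-2$. Then $I$ contains two consecutive integers. It also occupies more than half of the residues modulo $\ell-1$, so $I-I$ occupies all of them. Since $\pm(\ell-1)\in I-I$, it follows that
\be\label{twodiff}[0,\ell-1]\subseteq(I-I)+(I-I).\ee

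We will also use the following standard consequence of the Pl\"unnecke--Ruzsa inequalities and Ruzsa's covering lemma (see \cite[Chapters 2 and 6]{TV} and \cite[Section 2]{GR}). For each $\lambda$ there is a $c$ such that
\be\label{poly}|X+Y|\leq\lambda\min\{|X|,|Y|\}\quad\mbox{implies}\quad|m(X+Y)|\leq m^c|X+Y|\ \mbox{ for all }m\geq1.\ee

A \emph{trio} is a triple $(A,B,C)$ of possibly empty sets with $0\notin A+B+C$, where $A$, $B$ and $\ol C$ are finite. Its \emph{excess} is $|\ol C|-|A|-|B|$. For finite $G$ this equals $|G|-|A|-|B|-|C|$, so the three members play symmetric roles. A pair $(A,B)$ gives the trio $(A,B,-\ol{A+B})$ of the same excess. A trio is \emph{saturated} if no member can be enlarged, that is, if each member is the negative of the complement of the sum of the other two.

For a finite or cofinite set $X$, put $\|d\|_X=|X\setminus(X+d)|$. This is symmetric and subadditive in $d$. If $X,Y,Z$ are the members, in any order, of a trio of excess $e$, then
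\be\label{transform}\big(X\cap(X+d),\;Y\cup(Y-d),\;Z\big)\ \mbox{ is a trio of excess }\ e+\|d\|_X-\|d\|_Y.\ee
For a finite subgroup $H$, let $\xi_Q=|X\cap Q|/|H|$ be the density of $X$ in the coset $Q$, and put
$$v_H(X)=\frac1{|H|}\sum_{d\in H}\|d\|_X=|H|\sum_Q\xi_Q(1-\xi_Q),\qquad w_H(X)=|H|\sum_Q\min\{\xi_Q,1-\xi_Q\}.$$
Then $w_H(X)$ is the distance from $X$ to the nearest $H$-periodic set, and
\be\label{vw}\|d\|_X\leq w_H(X)\leq2v_H(X)\quad\mbox{for all }d\in H.\ee

For the rest of this section and the next, $G$ is finite and nontrivial. Put
$$f_U(X)=|U+X|-|U|-|X|.$$
A trio $(U,X,Y)$ has excess at least $f_U(X)$, with equality if it is saturated. The function $f_U$ is translation invariant and submodular:
\be\label{submod}f_U(X\cup X')+f_U(X\cap X')\leq f_U(X)+f_U(X').\ee
Moreover,
\be\label{diff}\|d\|_U\leq|U+X|-|U|=|X|+f_U(X)\quad\mbox{for all }d\in X-X.\ee
For a subgroup $H$ we have $f_U(H)=h_H(U)-|H|$. The \emph{deficiency} of a nonempty set $U\neq G$ is
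$$\delta(U)=\max\{-f_U(H)\mid H\leq G,\ U+H\neq G\}.$$
Part (ii) of the next proposition is the familiar argument for Olson's bound \cite{Ols}.

\begin{pro}\label{basic}
Let $U,X\subseteq G$ be nonempty, and let $K$ be the stabilizer of $U+X$.

(i) If $X$ lies in a coset of $H\leq G$, then $f_U(X)\geq f_U(K\cap H)$. In particular $f_U(X)\geq f_U(K)$, and $f_U(X)\geq-\delta(U)$ whenever $U+X\neq G$.

(ii) Let $L=\langle X-X\rangle$. For an $L$-coset $R$, put $U_R=U\cap R$ and $g_R=|X+U_R|-|U_R|\geq0$, so that $\sum_Rg_R=|X|+f_U(X)$. Call $R$ \emph{unfilled} if $X+U_R$ is neither empty nor an $L$-coset. In that case the stabilizer $K_R$ of $X+U_R$ is a proper subgroup of $L$, the set $X$ meets $m_R\geq2$ of its cosets, and
$$g_R\geq(1-1/m_R)\,|X+K_R|.$$

(iii) If $0\neq H'\leq H$ and $f_U(H')>f_U(H)$, then $2f_U(H')\geq\dep(U)+f_U(H)$.
\end{pro}

\begin{proof}
(i) If $X$ meets $m$ cosets of $K$, then $|X|\leq m|K\cap H|$. Hence $|X+K|-|K|=(m-1)|K|\geq|X|-|K\cap H|$. Now apply Kneser's Theorem and $|U+K|\geq|U+(K\cap H)|$.

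(ii) Kneser's Theorem gives $g_R\geq|X+K_R|-|K_R|$, and $|X+K_R|=m_R|K_R|$.

(iii) Both $f_U(H')$ and $f_U(H)$ are congruent to $-|U|$ modulo $|H'|$, so $f_U(H')\geq f_U(H)+|H'|$. Add to this the inequality $f_U(H')\geq\dep(U)-|H'|$.
\end{proof}

Two consequences will be used often. First, a trio with nonempty members, one of which is $U$, has excess at least $-\delta(U)$. Second, let $X$ and $U$ be two members of a saturated trio, and let $Q$ be a partial $H$-coset for $X$. Then $(X\cap Q)+U\neq Q+U$, since $Q$ cannot be added to $X$. Hence
\be\label{sat}\mbox{the stabilizer of $(X\cap Q)+U$ does not contain $H$.}\ee

\section{Atoms Versus Progressions}

This section gives the tools for finding a small set that adds efficiently to a given one, placing it in a short progression, and passing that structure to a whole trio. We start with Hamidoune's intersection property.

\begin{lem}\label{atom}
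Let $k\geq1$, and let $U\neq\emptyset$ belong to a trio of excess at most $r$ whose other members have at least $k$ elements. Then there is a trio $(U,V,W)$ of excess at most $r$, with $k\leq|V|\leq|W|$, such that every $d\in G$ satisfies $V+d=V$ or $|V\cap(V+d)|<k$. If $U-U$ generates $G$, then $|V|\leq k-1+|U|+r$.
\end{lem}

We call such a $V$ a \emph{$k$-atom} of $U$.

\begin{proof}
Among the trios $(U,V,W)$ with $|V|,|W|\geq k$, minimize first the excess and then $|V|$. By symmetry $|V|\leq|W|$. Suppose $0<\|d\|_V\leq|V|-k$. By minimality, the trio $(U,V\cap(V+d),W\cup(W-d))$ has strictly larger excess, so $\|d\|_W<\|d\|_V$ by (\ref{transform}). Then $(U,V\cup(V-d),W\cap(W+d))$ has smaller excess, and $|W|-\|d\|_W>k$. This is a contradiction.

If $U-U$ generates $G$, then some $d\in U-U$ does not stabilize $V$, because $V\neq G$. Thus $|V|-k<\|d\|_V\leq|U|+r$ by (\ref{diff}).
\end{proof}

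The next lemma bounds an atom independently of $|U|$.

\begin{lem}\label{size}
Let $k\geq2$ and $r\geq0$. Suppose that $V$ belongs to a trio of excess at most $r$ whose other members have at least two elements, that $V-V$ generates $G$, and that $|V\cap(V+d)|<k$ for all $d\neq0$. Then $|V|\leq2k+3r+1$.
\end{lem}

\begin{proof}
Suppose $v=|V|\geq2k+3r+2$. Let $T$ be a $2$-atom of $V$, and let $t=|T|$. For nonzero $d\in T-T$, (\ref{diff}) gives $v-k+1\leq\|d\|_V\leq t+r$, whence
\be\label{tbig}2t\geq v+r+4.\ee
If $T$ is aperiodic, then distinct translates of $T$ share at most one point. Three of them give $3t-3\leq|V+T|\leq v+t+r$, contrary to (\ref{tbig}).

So $T$ has a nontrivial stabilizer $K$. For $d\notin K$, the set $T\cap(T+d)$ is $K$-periodic with at most one element, and so is empty. Thus $T$ is a single $K$-coset, and $K\neq G$. Since $|V+K|\leq v+t+r<3t$ and $V-V$ generates $G$, the set $V$ meets exactly two $K$-cosets, and $t\leq v+r$. Consequently
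$$\frac{v^2}2\leq\sum_{d\in K}|V\cap(V+d)|\leq v+(t-1)(k-1)\leq kv+kr.$$
As $v>2k$, this gives $v\leq2k+r$, a contradiction.
\end{proof}

For a character $\chi$ of $G$, let $\widehat X(\chi)=\sum_{x\in X}\chi(x)$. Comparing $X$ with $X+d$ gives
\be\label{char}|1-\chi(d)|\,|\widehat X(\chi)|\leq2\|d\|_X.\ee
In a general group a single character may have a large kernel. Depth provides enough good characters to separate all points.

\begin{lem}\label{fourier}
Let $U,X\subseteq G$ be nonempty with $\dep(U)>0$. For every $y\neq0$, there is a character $\chi$ with $\chi(y)\neq1$ and
$$|\widehat X(\chi)|^2\geq|X|^2\left(1-\frac{2(|U+X|-|U|)}{\dep(U)}\right).$$
\end{lem}

\begin{proof}
Put $\omega(\chi)=|\widehat U(\chi)|^2/|G|$, so that $\|d\|_U=\sum_\chi\omega(\chi)(1-\chi(d))$. Average this identity over $d\in\langle y\rangle$ and use (\ref{vw}). Then average it over $d=x-x'$ with $x,x'\in X$ and use (\ref{diff}). We obtain
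$$\sum_{\chi(y)\neq1}\omega(\chi)\geq\frac{\dep(U)}2\quad\mbox{and}\quad\sum_\chi\omega(\chi)\left(1-\frac{|\widehat X(\chi)|^2}{|X|^2}\right)\leq|U+X|-|U|.$$
All terms are nonnegative, and the lemma follows.
\end{proof}

We give the unit circle total length one. If $|1-\chi(d)|<1$ for all $d\in V-V$, then $\chi(V)$ lies in an arc of length less than $1/6$.

\begin{lem}\label{rectify}
Let $V,V'\subseteq G$ be nonempty with $|V+V'|\leq|V|+|V'|+r$ and $|V|,|V'|\geq r+3$, with at most one equality. Suppose that for each $y\neq0$ there is a character $\chi_y$ with $\chi_y(y)\neq1$ that maps $V$ into an arc of length less than $1/6$ and $V'$ into an arc of length less than $5/6$. Then $V$ lies in an arithmetic progression with at most $r+1$ holes.
\end{lem}

\begin{proof}
Lift the two arcs to real intervals. This gives maps $\theta_y:V\to\frac1{|G|}\Z$ and $\theta'_y:V'\to\frac1{|G|}\Z$. They preserve every relation $v_1+v_1'=v_2+v_2'$, and every equality between two sums of six elements of $V$, because in each case the lifted sides differ by an integer of absolute value less than one. If instead the two sides differ by $y\neq0$, then their lifts with index $y$ differ. Hence a generic integer combination of these maps gives $\theta:V\to\Z$ and $\theta':V'\to\Z$ under which each such relation holds if and only if its image does.

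Apply the $3k-4$ Theorem to $\theta(V)$ and $\theta'(V')$. After an affine normalization, $I=\theta(V)$ satisfies $\{0,\ell-1\}\subseteq I\subseteq[0,\ell-1]$ with $\ell\leq|V|+r+1\leq2|V|-2$. Let $\varphi:I\to V$ be the inverse of $\theta$. By (\ref{twodiff}), each $j\in[0,\ell-1]$ equals $i_1-i_2+i_3-i_4$ for some $i_1,\ldots,i_4\in I$. Put
$$\psi(j)=\varphi(i_1)-\varphi(i_2)+\varphi(i_3)-\varphi(i_4).$$
Since relations between sums of up to six elements are preserved in both directions, $\psi$ is well defined and injective, and $\psi(j+1)=\psi(j)+\psi(1)$. Thus $\varphi(i)=\varphi(0)+i\psi(1)$ for all $i\in I$.
\end{proof}

The last lemma of this section passes from one member of a trio to all three. Reductions of this kind for prime moduli appear in \cite{Book,High}.

\begin{lem}\label{transfer}
Let $(V,Y,Z)$ be a trio in $\Z/N\Z$ of excess $e$, with nonempty members and $|Y|\geq|Z|$. Suppose that each member has at least $e+3$ elements, with at most one equality. Suppose also that $\{0,\ell-1\}\subseteq V\subseteq[0,\ell-1]$, where $\ell\leq\min\{N,2|V|-2\}$, and put $h=\ell-|V|$. If
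$$\mbox{(i) }\ |Y|>2hN/\ell\qquad\mbox{or}\qquad\mbox{(ii) }\ |Y|>16(|V|+e),$$
then each of $V$, $Y$ and $Z$ lies in an interval with at most $e+1$ holes.
\end{lem}

\begin{proof}
We first show that $Z$ avoids some $\ell$ consecutive residues.

Assume (i), and suppose not. Then the intervals $-z-[0,\ell-1]$, for $z\in Z$, cover the group. Each contains at most $h$ elements of $Y$, since $Y$ avoids $-z-V$. A minimal subcover covers no point three times, so it has at most $2N/\ell$ intervals. Thus $|Y|\leq2hN/\ell$, a contradiction.

Assume (ii). By (\ref{twodiff}), (\ref{diff}) and subadditivity, $\|j\|_Y\leq4(|V|+e)$ for $0\leq j\leq2\ell-2$. By averaging, there is a $y\in Y$ such that $y+j\notin Y$ for at most $(2\ell-1)/4<|V|$ of these $j$. Hence $Y+V\supseteq y+[\ell-1,2\ell-2]$, and $Z$ avoids the negative of this interval.

In either case we may lift $V$ and $Z$ to $\Z$ without changing $|V+Z|\leq|V|+|Z|+e$. The $3k-4$ Theorem applies, and the difference is $1$ because $V$ contains consecutive elements. This gives the conclusion for $V$ and $Z$. Moreover, $V+Z$ contains an interval of length $|V|+|Z|-1$, so $Y$ lies in an interval of length $N-|V|-|Z|+1=|Y|+e+1$.
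\end{proof}

\section{Any Number of Steps Beyond KST}

We now state the main results. The first reduces pairs of arbitrary excess, up to an error of the right order, to the pairs classified in \cite{Kem} and \cite{Step}.

\begin{thm}\label{main}
Let $A$ and $B$ be finite, nonempty subsets of an abelian group $G$ with $|A+B|=|A|+|B|+r$, where $r\geq0$. Then there are finite, nonempty sets $A',B',S\subseteq G$ with $A'+B'\subseteq S$ and $|S|\leq|A'|+|B'|$ such that
$$|A\triangle A'|+|B\triangle B'|+|(A+B)\triangle S|\leq5000r.$$
\end{thm}

The left side is at least $r$ whenever $|S|\leq|A'|+|B'|$. So the excess of a pair and its distance from such a configuration agree to within an absolute factor. Away from periodic sets, the description becomes exact.

\begin{thm}\label{sharp}
There is an absolute constant $M$ with the following property. Let $A$ and $B$ be finite, nonempty subsets of an abelian group $G$ with $|A+B|=|A|+|B|+r$, where $r\geq0$. Suppose that either

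(a) $\dep(A),\,\dep(B),\,\dep(A+B)\geq150(r+1)$, or

(b) $\dep(A),\,\dep(B),\,\dep(A+B)\geq r+3$, with at most one equality, and every nonzero element of $G$ has order greater than $M(r+1)$.

\noindent Then there are $A'\supseteq A$ and $B'\supseteq B$ with
$$|A'\setminus A|,\ |B'\setminus B|\leq r+1\quad\mbox{and}\quad|A'+B'|=|A'|+|B'|-1.$$
Moreover, there are a nonzero $d\in G$ and quasi-periodic decompositions $A'=A_1\cup A_0$ and $B'=B_1\cup B_0$ with quasi-period $H=\langle d\rangle$ such that, with $\phi:G\to G/H$ the natural map,

(i) $\phi(A_0)+\phi(B_0)$ has a unique expression in $\phi(A')+\phi(B')$,

(ii) $|\phi(A')+\phi(B')|=|\phi(A')|+|\phi(B')|-1$, and

(iii) $A_0$ and $B_0$ are progressions of difference $d$ with at least two terms, and $|A_0|+|B_0|<|H|$.
\end{thm}

Both the bound $r+1$ and the depth condition in (b) are already sharp in $\Z$ \cite[Examples 1--3]{High}. The example from \cite{CSS} has depths $r+4$, $r+4$ and $r+3$, so the condition on orders in (b) cannot simply be dropped.

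Depth allows both adding and deleting elements, and this is essential. Let $q\geq37$ be prime, let $X=\{0,1\}$ and $Y=\{0,6\}$ in $\Z/q\Z$, and in $\Z\times\Z/q\Z$ put
$$A=(\{0\}\times X)\cup(\{1\}\times\ol{-Y}),\qquad B=(\{0\}\times Y)\cup(\{1\}\times\ol{-X}).$$
Call the first coordinate the level. Then $|A|=|B|=q$, and $A+B$ consists of four points at level $0$, all points but $(1,0)$ at level $1$, and all points at level $2$. So $r=3$. To make $\ol A$, $\ol B$ or $A+B$ periodic, one must add $q$, $q$ or $q-3$ elements, respectively.

Suppose that adding at most four elements to each set gave $|A'+B'|=|A'|+|B'|-1$. Then there are at most four new sums. A new element outside levels $0$ and $1$ creates at least $q-6$ new sums, so there is no such element. Any new element at level $0$ or $1$ creates the sum $(1,0)$. Hence the level $0$ parts $X'\supseteq X$ and $Y'\supseteq Y$ satisfy $|X'+Y'|\leq|X'|+|Y'|-1\leq11$. By Vosper's Theorem \cite{Vos}, they are progressions of a common difference, each with at most six terms. This gives $6i\equiv j\pmod q$ with $0<|i|,|j|\leq5$, which is impossible. Thus the question in \cite{Step} has a negative answer even if $r+3$ is replaced by an arbitrary function of $r$.

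\medskip

The proof of Theorem \ref{sharp} rests on three lemmas about finite groups. The first shows that a large deficiency lets us pass to a subgroup with no loss at all, which is why errors do not accumulate along the chain of subgroups in KST. A translation of a trio means translating its members by three elements of sum zero.

\begin{lem}\label{descend}
Let $(A,B,C)$ be a saturated trio in a finite group $G$, of excess $e\geq-1$, whose members have depth at least $e+3$. Suppose that some member has deficiency at least $e+3$. Then there is a proper, nontrivial subgroup $L$ such that, after a translation, $A\setminus L$, $B\setminus L$ and $C\setminus L$ are $L$-periodic, and $(A\cap L,B\cap L,C\cap L)$ is a saturated trio in $L$ of excess $e$. The depths of its members in $L$ are at least those of $A$, $B$ and $C$.
\end{lem}

\begin{proof}
We may assume $\delta=\delta(C)\geq e+3$ and $|A|\leq|B|$. Write $f=f_C$ and $\mu=(e-\delta)/2<-1$. Let $H$ be a minimal subgroup with $C+H\neq G$ and $f(H)=-\delta$. As $f(\{0\})=-1$, it is nontrivial. By minimality and Proposition \ref{basic}(iii),
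\be\label{mu}f(K)>\mu\quad\mbox{for every proper subgroup }K<H.\ee
Hence (\ref{sat}) and Proposition \ref{basic}(i) give $f(A\cap Q)>\mu$ for each $H$-coset $Q$ that is partial for $A$. There is such a $Q$, as $A$ is aperiodic. Fix one. By (\ref{submod}),
\be\label{fill}f(A\cup Q)\leq e-\delta-f(A\cap Q)<\mu.\ee

We claim that $(A\cup Q)+C\neq G$. Indeed, $2|B|+e\geq|\ol C|\geq|H|+h_H(C)=2|H|-\delta$. So if the claim failed, then $f(A\cup Q)=|B|+e-|Q\setminus A|>|B|+e-|H|\geq\mu$, contrary to (\ref{fill}).

Let $K$ be the stabilizer of $(A\cup Q)+C$. Then $f(K)<\mu$ by (\ref{fill}) and Proposition \ref{basic}(i). A translate of $(H\cup K)+C$ lies in $(A\cup Q)+C$, so $f(H\cup K)\geq-\delta=f(H)$. Now (\ref{submod}) gives $f(H\cap K)\leq f(K)<\mu$, whence $H\leq K$ by (\ref{mu}). In particular $A+H+C\neq G$. If $A$ had a second partial coset $Q'$, then
$$-\delta\leq f(A\cup Q\cup Q')\leq f(A\cup Q)-\delta-f(A\cap Q')<-\delta.$$
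So $Q$ is the only one. Put $A_0=A\cap Q$. From (\ref{fill}) and $f(A\cup Q)\geq-\delta$ we get $f(A_0)\leq e$. Also $|A_0|\geq\dep(A)\geq e+3$.

Let $L=\langle A_0-A_0\rangle\leq H$, and apply Proposition \ref{basic}(ii) to $C$ and $A_0$. Every unfilled coset $R$ has $g_R>(|A_0|+e)/2$. For if $K_R=0$, then $g_R\geq|A_0|-1$, and otherwise $2g_R\geq|A_0|+h_{K_R}(A_0)\geq|A_0|+\dep(A)$. Since $\sum g_R\leq|A_0|+e$, at most one coset is unfilled. Thus $B=-\ol{A+C}$ has at most one partial $L$-coset, and being aperiodic, exactly one. Translate so that the partial cosets of $A$ and $B$ are both $L$. Then $C=-\ol{A+B}$ also has $L$ as its only partial coset.

Put $B_0=B\cap L$ and $C_0=C\cap L$. The sum of two members meets $L$ only in the sum of their parts in $L$, since otherwise it would contain $L$. So $(A_0,B_0,C_0)$ is saturated in $L$. Its excess $e_0=f_{C_0}(A_0)$ satisfies $e_0\leq f(A_0)\leq e$. Also $e_0\geq-1$ by Kneser's Theorem, as $B_0$ is aperiodic. Since $e_0\equiv e\pmod{|L|}$ and $|L|\geq e+3$, we have $e_0=e$. Finally, a periodic subset of $L$ remains periodic when $A\setminus L$ is adjoined. This gives the statement on the depth of $A_0$, and the same argument applies to $B_0$ and $C_0$.
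\end{proof}

When the deficiency is small and the depths are large, no proper subgroup can interfere with the atoms.

\begin{lem}\label{nosub}
Let $r\geq0$ and $s=r+1$. Let $(A,B,C)$ be a saturated trio in a finite group $G$, of excess $e\in[-1,r]$, whose members have depth at least $149s$. Suppose that $C$ is a smallest member and that $\delta(C)\leq r+2$. Then

(i) $f_C(H)>r$ for every proper, nontrivial subgroup $H$, and

(ii) if $|X|>2r+4$ and $f_C(X)\leq r$, then $X-X$ generates $G$.
\end{lem}

\begin{proof}
Write $f=f_C$. Every proper subgroup $H$ has $f(H)\geq-(r+2)$, since if $C+H=G$, then $f(H)\geq|G|/2-|C|\geq0$.

\emph{Claim.} Let $0\leq\rho\leq3r+2$, and suppose that $f(X)\leq\rho$, $|X|>2\rho+4$ and $L=\langle X-X\rangle\neq G$. Then the stabilizer of $X+C$ meets $L$ nontrivially.

Suppose not, and apply Proposition \ref{basic}(ii). There is at least one unfilled coset, and the groups $K_R$ have trivial intersection. Each unfilled coset has $g_R\geq|X|/2$, while $\sum g_R<\frac32|X|-2$. So there are at most two. If there are two, with $m_R$ equal to $m_1$ and $m_2$, then $|X|\leq m_1m_2$. Since $(m_1-2)(m_2-2)\geq0$,
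$$\sum g_R\geq|X|\left(2-\frac1{m_1}-\frac1{m_2}\right)\geq|X|\left(\frac32-\frac2{m_1m_2}\right)\geq\frac32|X|-2,$$
a contradiction. So there is just one unfilled coset $R$. Then $K_R=0$ and $g_R\geq|X|-1$. Hence the number $\sigma$ of $L$-holes of $C$ outside $R$ is at most $\rho+1$. As $\sigma-|C_R|=f(L)\geq-(r+2)$, we obtain $\dep(C)\leq\sigma+|C_R|\leq2\rho+r+4<149s$. This proves the claim.

Suppose (i) fails, and let $H$ be a minimal counterexample. Then $|H|\geq h_H(C)-r\geq148s$. By Proposition \ref{basic}(iii),
\be\label{below}f(K)>3r+2\quad\mbox{whenever }0\neq K<H.\ee
The set $C$ meets at least two $H$-cosets, since otherwise $f(H)=-|C|$. So $|C|\geq2|H|-h_H(C)\geq|H|-r$.

Let $Q$ be a partial $H$-coset for $A$. Then $f(A\cup Q)\geq-(r+2)$. This follows from the bound on $\delta(C)$ unless $(A\cup Q)+C=G$, and in that case $f(A\cup Q)=|B|+e-|Q\setminus A|\geq|C|-|H|\geq-r$. Hence (\ref{submod}) gives $f(A\cap Q)\leq3r+2$. By (\ref{sat}), (\ref{below}) and Proposition \ref{basic}(i), the stabilizer of $(A\cap Q)+C$ meets $H$ trivially. The claim now gives $|A\cap Q|\leq6r+8\leq8s$. The same holds for $B$.

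By symmetry, we may assume that $A$ has $n\geq1$ partial cosets and $B$ has at most $n$. Let $B_1$ be the union of the $H$-cosets contained in $B$. Then $(A+H,B_1,C)$ is a trio, of excess
$$e-h_H(A)+|B\setminus B_1|\leq r-140sn+8sn.$$
If $B_1\neq\emptyset$, this excess is at least $-(r+2)$. If $B_1=\emptyset$, it is at least $-|C|\geq-|B|\geq-8sn$. Both are impossible, which proves (i).

If (ii) failed, then the claim with $\rho=r$ and Proposition \ref{basic}(i) would give a proper, nontrivial subgroup violating (i).
\end{proof}

The third lemma is needed only for hypothesis (b). It rules out large, nearly periodic members.

\begin{lem}\label{near}
Let $(A,B,C)$ be a saturated trio in a finite group $G$, of excess $e\geq-1$, and put $s=\max\{e,0\}+1$. Suppose that each member has depth at least $e+3$ and deficiency at most $e+2$, and that every nontrivial subgroup has more than $2000s$ elements. If some member has depth less than $149s$, then some member has at most $302s$ elements.
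\end{lem}

\begin{proof}
Suppose all members have more than $302s$ elements. Let $X$ and $Y$ be two members, and suppose $w_K(X)\leq\lambda s$ for some subgroup $K$ and some $\lambda\leq302$. For $d\in K$, the trio in (\ref{transform}) has nonempty members, so its excess is at least $-(e+2)$. Thus $\|d\|_Y\leq(\lambda+2)s$, and (\ref{vw}) gives
\be\label{spread}w_K(Y)\leq2(\lambda+2)s.\ee

Take a periodic set $P$ within distance $149s$ of some member, and let $H$ be its stabilizer. By (\ref{spread}), the members are within $302s$ of nonempty $H$-periodic sets $A^*$, $B^*$ and $C^*$, one of which is $P$. Each of these has stabilizer exactly $H$. Indeed, if one had a larger stabilizer $K$, then (\ref{spread}) would give a $K$-periodic set within $757s<|H|$ of $P$. Being $H$-periodic, that set would equal $P$.

Call the cosets in $A^*$ \emph{dense} for $A$, and the other cosets meeting $A$ \emph{sparse}, and likewise for $B$ and $C$. If three cosets meeting $A$, $B$ and $C$ have sum $H$, then at most one is dense, by the pigeonhole principle. So $(A^*,B^*,C^*)$ and $(A+H,B^*,C^*)$ are trios. The excess of the first is a multiple of $|H|$ within $906s$ of $e$, so it is zero. The excess of the second is therefore $-n|H|$, where $n$ is the number of sparse cosets of $A$.

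Suppose $n\geq2$, and let $K\geq H$ be the stabilizer of $A+H+B^*$. Then $A+K\neq G$, and Kneser's Theorem gives
$$h_K(A+H)+h_K(B^*)\leq|K|-n|H|.$$
Hence $K\neq H$, and so $h_K(B^*)\geq|H|$. Since $h_H(A)\leq n|H|+302s$, we get $f_A(K)\leq302s-|H|$, contrary to $\delta(A)\leq e+2$. Thus $A$ has at most one sparse coset, and the same holds for $B$ and $C$.

Put $A_0=A\setminus A^*$, $a=|A_0|$ and $a'=|A^*\setminus A|$, and similarly for $B$ and $C$. If $a'=0$, then $f_A(H)=-a\leq-\dep(A)$, again contrary to $\delta(A)\leq e+2$. So $a'>0$. By saturation, $A^*\setminus A=A^*\cap-(B_0+C_0)$. Since $B_0+C_0$ lies in one coset, $a'=|B_0+C_0|$. This set is too small to be periodic, so $a'\geq b+c-1$ by Kneser's Theorem. The same holds for $b'$ and $c'$, whence
$$e=(a'+b'+c')-(a+b+c)\geq a+b+c-3.$$
The three depths therefore sum to at most $(a+a')+(b+b')+(c+c')=e+2(a+b+c)\leq3e+6$, a contradiction.
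\end{proof}

We outline the remaining argument before giving it. Lemma \ref{descend} is applied until all deficiencies are small. When the depths are large, we take three atoms of bounded size. The largest supplies characters, and these identify the other two with sets of integers. The $3k-4$ Theorem then gives a progression, and Lemma \ref{transfer} carries it back to the trio. When some depth is small, Lemma \ref{near} gives a small member that can be rectified directly. Infinite groups are handled by reduction modulo a large prime. Theorem \ref{main} then follows by induction on $r$, with a random rounding of the sets that are nearly periodic.

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{\textbf{The Case $G$ Finite.}} Put $C=-\ol{A+B}$, so that $\dep(C)=\dep(A+B)$. Enlarge $A$ and $B$ until the trio is saturated, and let $e$ be the new excess. The sumset is unchanged and aperiodic, so $e\geq-1$ by Kneser's Theorem. We have added $r-e$ elements. Hence the depths are now at least $e+3$, with at most one equality, and under (a) they are at least $149(r+1)$.

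Apply Lemma \ref{descend} as long as possible. After a translation, we obtain a subgroup $H$ outside which all three sets are $H$-periodic. Their parts in $H$ form a saturated trio of excess $e$, whose depths satisfy the same bounds and whose deficiencies in $H$ are at most $e+2$. It suffices to prove the following.
\begin{quote}
$(*)$\quad $H=\langle d\rangle$ for some $d$, and each member of this trio lies in a progression of difference $d$ with at most $e+1$ holes.
\end{quote}
Indeed, let $A_0$ and $B_0$ be the progressions containing $A\cap H$ and $B\cap H$. Put $A_1=A\setminus H$, $B_1=B\setminus H$, $A'=A_1\cup A_0$ and $B'=B_1\cup B_0$. Each of the original sets has gained at most $(r-e)+(e+1)=r+1$ elements. We have $|A_0|+|B_0|\leq|H|-|C\cap H|+e+2<|H|$, which gives (iii). A second expression in (i) would force $H\subseteq A+B$, contrary to $C\cap H\neq\emptyset$. Since the two trios have the same excess, the $H$-periodic set $(A'+B')\setminus H=(A+B)\setminus H$ has $|A_1|+|B_1|$ elements. This gives (ii) and $|A'+B'|=|A'|+|B'|-1$.

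To prove $(*)$, rename the trio as $(A,B,C)$ and its group as $G$, with $C$ a smallest member. Replace $r$ by $\max\{e,0\}$, and put $s=r+1$.

\emph{Case 1: all three depths are at least $149s$.} Let $2r+4<k\leq|C|$. By Lemma \ref{nosub} and Proposition \ref{basic}(i), a $k$-atom of $C$ is aperiodic and its differences generate $G$. By Lemma \ref{size}, it has at most $2k+3r+1$ elements. Let $V$ be a $(4r+5)$-atom of $C$, with trio $(C,V,W)$, and let $X$ be a $39s$-atom of $C$. Then $|V|\leq11s$ and $|X|\leq81s$.

Let $g\in V-V$, so that $\|g\|_C<12s$ by (\ref{diff}). The sumset
$$(C\cap(C+g))+(X\cup(X-g))$$
lies in $C+X$. It differs from a translate of $C$ in at most $|X|+r+\|g\|_C<94s$ elements, so it is aperiodic. Kneser's Theorem gives
$$(|C|-\|g\|_C)+(|X|+\|g\|_X)-1\leq|C|+|X|+r,$$
whence $\|g\|_X<13s$. Taking $g\neq0$ and using the atom property, we get $|X|=us$ with $39\leq u\leq52$.

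For each $y\neq0$, Lemma \ref{fourier} now gives a character $\chi_y$ with $\chi_y(y)\neq1$ and
$$|\widehat X(\chi_y)|^2\geq u^2\left(1-\frac{2(u+1)}{149}\right)s^2>(26s)^2.$$
Here the coefficient of $s^2$ is concave on $[39,52]$ and exceeds $700$ at both ends. By (\ref{char}), $|1-\chi_y(g)|<1$ for all $g\in V-V$. So $\chi_y(V)$ lies in an arc of length less than $1/6$.

Let $V'$ be an $(r+4)$-atom of $V$. Lemma \ref{atom} gives $|V'|\leq|V|+2r+3$, so
$$|V+V'|\leq2|V|+3r+3<3|V|.$$
Consider three equally spaced closed arcs of length $1/6$. If $\chi_y(V')$ met all three, then $V+V'$ would contain three disjoint translates of $V$. So $\chi_y(V')$ lies in an arc of length less than $5/6$.

By Lemma \ref{rectify}, $V$ lies in a progression with at most $s$ holes, and these make up less than $1/5$ of its terms. Its difference $d$ generates $G$, because $V-V$ does. The larger of $C$ and $W$ has at least $(|G|-12s)/2>2|G|/5$ elements. So Lemma \ref{transfer}(i) places $C$ in a progression of difference $d$ with at most $s$ holes. These make up at most $1/149$ of its terms, while $\max\{|A|,|B|\}>|G|/4$. A second application of Lemma \ref{transfer}(i), now to $(C,A,B)$, gives $(*)$.

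\emph{Case 2: some depth is less than $149s$.} Then we are under hypothesis (b), so every nontrivial subgroup has more than $Ms$ elements. In what follows, implied constants are absolute and independent of $M$. By Lemma \ref{near}, $|C|\leq302s$. The set $C-C$ generates $G$, since otherwise $\delta(C)\geq|C|\geq e+3$. At most one member has only $e+3$ elements, so $C$ has an $(e+4)$-atom $V'$, with $|C+V'|\leq|C|+|V'|+e$. By Lemma \ref{atom}, $|V'|=O(s)$. Both $C$ and $V'$ have at least $s$ elements, so (\ref{poly}) applies to $U=C+V'$ with $\lambda=O(1)$.

Polynomial growth gives an $m=O(1)$ such that $X=mU$ satisfies $|X+U|\leq\frac54|X|$. It then gives an $n=O(1)$ such that $Y=nX$ satisfies $|Y+X|\leq\frac54|Y|$. As $|Y|=O(s)$, we have $\dep(Y)=|Y|$ when $M$ is large enough. For each $y\neq0$, Lemma \ref{fourier} gives a character $\chi_y$ with $\chi_y(y)\neq1$ and $|\widehat X(\chi_y)|\geq|X|/\sqrt2$. For $g\in U-U$ we have $\|g\|_X\leq|X|/4$, so $|1-\chi_y(g)|<1$ by (\ref{char}). Thus $\chi_y$ maps each of $C$ and $V'$ into an arc of length less than $1/6$.

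Lemma \ref{rectify} places $C$ in a progression with at most $e+1$ holes, whose difference generates $G$. Since $|G|>Ms$, Lemma \ref{transfer}(ii) applies for large $M$ and gives $(*)$.

\emph{\textbf{The Case $G$ Infinite.}} Passing to the subgroup generated by $A\cup B$ does not decrease depths. So we may assume $G=\Z^n\times T$ with $T$ finite. Let $\pi:G\to(\Z/p\Z)^n\times T$ be reduction modulo a sufficiently large prime $p$. Then $\pi$ is injective on $A+T$, $B+T$ and $A+B+T$. Every subgroup of $\pi(G)$ not contained in $T$ has at least $p$ elements. So the excess and the hypotheses pass to $\pi(A)$ and $\pi(B)$, and the finite case gives $A'$, $B'$ and $H=\langle d\rangle$.

Suppose $d\in T$. Both $|H|$ and the depths exceed $r+1$, so every $H$-coset meeting $A'$ meets $\pi(A)$, and likewise for $B'$. Thus $A'$ and $B'$ lift to $A+T$ and $B+T$, and the conclusions are preserved.

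Suppose $d\notin T$. Then $|H|\geq p$, so $A_1=B_1=\emptyset$. Since $|A|\geq r+3$, the set $\pi(A)$ contains two consecutive terms of $A_0$. Hence $d=\pi(d')$ for some $d'\in A-A$, necessarily of infinite order. There are only finitely many elements $x-x'-jd'$ with $x,x'\in A\cup B$, $d'\in A-A$ and $|j|\leq|A|+|B|+r+1$. For large $p$, none of the nonzero ones lies in the kernel of $\pi$. Therefore $A$ and $B$ lie in progressions of difference $d'$ with at most $r+1$ holes each, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The \emph{loss} in passing from a trio $(A,B,C)$ to a trio $(A',B',C')$ is $|A\setminus A'|+|B\setminus B'|+|C\setminus C'|$. We show by induction on $r$, for all groups at once, that from any trio of excess $r\geq0$ one can reach a trio of excess at most zero with loss at most $2408r$.

This is trivial for $r=0$, so let $r\geq1$. Since loss is subadditive, it suffices to find a trio of excess $r'<r$ with loss at most $2408(r-\max\{r',0\})$. Put $D=150(r+1)\leq300r$.

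If $|A|<D$, then $(\emptyset,B,G)$ will do, and similarly if $|B|<D$. So assume $|A|,|B|\geq D$. If $C\neq-\ol{A+B}$, then we can enlarge $C$ with no loss, so assume equality. If $A$, $B$ and $A+B$ all have depth at least $D$, then Theorem \ref{sharp}(a) gives a trio $(A',B',-\ol{A'+B'})$ of excess $-1$, with loss $|A'+B'|-|A+B|\leq r+1$.

Otherwise some member $X$ has $w_H(X)<D$ for a finite, nontrivial subgroup $H$. By (\ref{vw}), $\|d\|_X<D$ for all $d\in H$. If another member $Y$ has $\|d\|_Y\geq D+r$ for some $d\in H$, then (\ref{transform}) gives a trio of negative excess with loss less than $D$. So we may assume that $v_H\leq301r$ for all three members. If all three are $H$-periodic, apply the induction hypothesis in $G/H$, where the excess is $r/|H|$, and take preimages. So assume that some member has a partial coset.

Label the members $X,Y,Z$ in a uniformly random order, and independently choose $t$ uniformly in $[1/4,3/4]$. Replace $X$ by the union of the cosets in which it has density greater than $t$. Replace $Y$ by the union of the cosets in which it has density greater than $1-t$. Replace $Z$ by $Z+H$. The result is a trio, because two subsets of $H$-cosets whose densities sum to more than one add up to a whole coset. Only cosets of density $\xi\leq3/4$ are emptied, and these satisfy $\xi\leq4\xi(1-\xi)$. So the loss is always at most
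$$4v_H(X)+4v_H(Y)\leq2408r.$$

A partial coset of density $\xi$ in a given member is filled with probability
$$P=\tfrac13+\tfrac23\Pr(t<\xi)\geq\min\{1,\tfrac43\xi\},$$
and is emptied otherwise. It contributes $(P-\xi)|H|$ to the expected decrease in excess, and $\xi(1-P)|H|$ to the expected loss. Since $4(P-\xi)>\xi(1-P)$, some outcome has loss less than $4(r-r')$, where $r'$ is its excess. In particular $r'<r$. This outcome is as required, whether $r'$ is positive or not, and the induction is complete.

Now start from $(A,B,-\ol{A+B})$, and let $(A',B',C')$ be the trio obtained, with loss $\Delta\leq2408r$. At least $\Delta+r$ elements have been added. Discard added elements until exactly $\Delta+r$ remain, so that the excess is zero. With $S=-\ol{C'}$, we have $A'+B'\subseteq S$, $|S|=|A'|+|B'|$, and
$$|A\triangle A'|+|B\triangle B'|+|(A+B)\triangle S|=2\Delta+r\leq5000r.$$
Finally, suppose that one of $A'$ and $B'$ is empty, say $A'$. Then $|A|\leq\Delta$, and we use instead the sets $\{a\}$, $B$ and $a+B$, for any $a\in A$. The total distance is then $2|A|+r-1\leq2\Delta+r$.
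\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{BDM} T. Boothby, M. DeVos and A. Montejano, A new proof of Kemperman's theorem, \emph{Integers} 15 (2015), A15.

\bibitem{CSS} P. Candela, O. Serra and C. Spiegel, A step beyond Freiman's theorem for set addition modulo a prime, arXiv:1805.12374.

\bibitem{CI} M. Christ and M. Iliopoulou, Inequalities of Riesz--Sobolev type for compact connected abelian groups, \emph{Amer. J. Math.} 144 (2022).

\bibitem{GR} B. Green and I. Z. Ruzsa, Sets with small sumset and rectification, \emph{Bull. London Math. Soc.} 38 (2006), 43--52.

\bibitem{Gri} J. T. Griesmer, Semicontinuity of structure for small sumsets in compact abelian groups, \emph{Discrete Analysis} 2019:18.

\bibitem{Step} D. J. Grynkiewicz, A step beyond Kemperman's structure theorem, \emph{Mathematika} 55 (2009), 67--114; arXiv:0710.1041.

\bibitem{Book} D. J. Grynkiewicz, \emph{Structural Additive Theory}, Springer, 2013.

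\bibitem{High} D. J. Grynkiewicz, The $3k-4$ theorem modulo a prime: high density for $A+B$, \emph{Mathematika} 71 (2025). Numbering as in arXiv:2402.15028.

\bibitem{Ham} Y. O. Hamidoune, Some results in additive number theory I: the critical pair theory, \emph{Acta Arith.} 96 (2000), 97--119.

\bibitem{HSZ} Y. O. Hamidoune, O. Serra and G. Z\'emor, On the critical pair theory in $\Z/p\Z$, \emph{Acta Arith.} 121 (2006), 99--115.

\bibitem{JT} Y. Jing and C.-M. Tran, Minimal and nearly minimal measure expansions in connected unimodular groups, arXiv:2006.01824.

\bibitem{Kem} J. H. B. Kemperman, On small sumsets in an abelian group, \emph{Acta Math.} 103 (1960), 63--88.

\bibitem{Lev} V. F. Lev, Small doubling in cyclic groups, arXiv:2010.03410.

\bibitem{Ols} J. E. Olson, On the sum of two sets in a group, \emph{J. Number Theory} 18 (1984), 110--120.

\bibitem{SZ} O. Serra and G. Z\'emor, Large sets with small doubling modulo $p$ are well covered by an arithmetic progression, \emph{Ann. Inst. Fourier} 59 (2009), 2043--2060.

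\bibitem{Tao} T. Tao, An inverse theorem for an inequality of Kneser, arXiv:1711.04337.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{Vos} A. G. Vosper, The critical pairs of subsets of a group of prime order, \emph{J. London Math. Soc.} 31 (1956), 200--205.

\end{thebibliography}
\end{small}

\end{document}
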